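\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
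\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Stable birational types and Chow motives of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two del Pezzo surfaces of degree at least $4$ with rational points, over a field of characteristic zero, are stably birational if and only if their integral Chow motives agree up to twisted motives of closed points. The bound on the degree is sharp: we construct infinitely many cubic surfaces over $\C(t)$ which have the same integral Chow motive and are pairwise not stably birational.
\end{abstract}

\maketitle

\section{Introduction}

Two varieties over a field $k$ are stably birational if they become birational after taking products with projective spaces. Over nonclosed fields, this relation is poorly understood already for geometrically rational surfaces, whose birational maps are described by the Sarkisov program \cite{Isk96}. Manin \cite{Man86} showed that the Galois module $\Pic(\bar S)$ of such a surface $S$, taken up to permutation summands, is a birational invariant, and it is in fact a stable birational invariant \cite{CTS87}. Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCTSSD85} used universal torsors to find stably rational surfaces which are not rational. Kunyavski\u{\i}, Skorobogatov and Tsfasman \cite{KST89} determined the quartic del Pezzo surfaces whose Picard module is stably permutation. Recently, Tschinkel and Zhang \cite{TZ26} proved that all of these are stably rational, provided they have a rational point.

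These results describe one stable birational class of quartic del Pezzo surfaces, namely that of the plane. To describe the other classes, it is natural to use the Chow motive $M(S)$ with integer coefficients, whose relation to the Picard module was studied by Gille \cite{Gil10,Gil15}. Blowing up a finite reduced subscheme $Z\subset S$ adds the summand $M(Z)(1)$ to $M(S)$. We therefore call two surfaces $S$ and $S'$ \emph{motivically equivalent} if
\begin{equation}\label{eq:equiv}
M(S)\oplus M(Z)(1)\cong M(S')\oplus M(Z')(1)
\end{equation}
for some finite \'etale $k$-schemes $Z$ and $Z'$.

\begin{Problem}
When are two del Pezzo surfaces with rational points stably birational? In particular, is the stable birational type of such a surface determined by its Chow motive?
\end{Problem}

Our first theorem answers both questions in degree at least $4$.

\begin{theorem}\label{thm:main}
Let $S$ and $S'$ be del Pezzo surfaces of degree at least $4$ over a field $k$ of characteristic zero, each with a $k$-point. Then $S$ and $S'$ are stably birational if and only if they are motivically equivalent.
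\end{theorem}

Concretely, the condition says that some isomorphism between the two Picard modules, up to permutation summands, is induced by an algebraic cycle on $S\times S'$ (Lemma~\ref{lem:criterion}). Since cycles admit norms, we obtain a descent theorem for stable birational equivalence along extensions of odd degree (Corollary~\ref{cor:odd}).

Stably birational surfaces with rational points are motivically equivalent in every degree (Theorem~\ref{thm:necessary}). The converse fails as soon as the degree drops to $3$.

\begin{theorem}\label{thm:cubic}
There are infinitely many smooth cubic surfaces over $\C(t)$, of Picard rank one and with rational points, which have isomorphic integral Chow motives and are pairwise not stably birational.
\end{theorem}

Blowing up general rational points gives such examples in degrees $2$ and $1$, of higher Picard rank. Thus the second question of the Problem has a positive answer exactly in degrees at least $4$.

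We outline the proofs. An isomorphism \eqref{eq:equiv} identifies the N\'eron--Severi tori of $S$ and $S'$ up to quasi-trivial factors. It also matches the values of the two universal torsors on zero-cycles (Lemma~\ref{lem:evaluation}). Let $Y\to S\times S'$ be the difference of these torsors. A theorem of Colliot-Th\'el\`ene and Coray \cite{CTC79} turns zero-cycles of degree one into rational points, and it follows that the generic fibres of $Y\to S$ and $Y\to S'$ have rational points. These fibres are then stably rational by \cite{TZ26}. This extends the torsor argument of \cite{BCTSSD85} from one surface to a pair of surfaces.

The surfaces in Theorem~\ref{thm:cubic} are twists of complex cubic surfaces with an automorphism of order $6$. The subgroup of order $2$ fixes an elliptic curve, and the subgroup of order $3$ acts on this curve by translations. By a monomial change of variables due to Yang, Yu and Zhu \cite[\S 2.3]{YYZ25}, the quotient by the subgroup of order $3$ is birational to another surface of the same kind. The quotient map has odd degree, and a transfer argument turns it into an isomorphism of motives (Theorem~\ref{thm:motives}). A stable birational equivalence, however, forces the existence of a map between the two elliptic curves which commutes with the translations (Theorem~\ref{thm:obstruction}).

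Our arguments leave the following two questions open.

\begin{question}
Does Theorem~\ref{thm:main} hold for surfaces without rational points?
\end{question}

\begin{question}
Over a number field, do the smooth cubic surfaces with a given Chow motive fall into finitely many stable birational classes?
\end{question}

\section{Correspondences and torsors}

In this section we express motivic equivalence in terms of Picard lattices and study how correspondences act on torsors under tori. We then collect the facts needed in degree at least $4$, and introduce the cubic surfaces of Theorem~\ref{thm:cubic}.

\subsection{General set-up}
Let $k$ be a field of characteristic zero with absolute Galois group $\Gamma$. A bar denotes base change to $\bar k$. The letters $S$ and $S'$ denote smooth projective geometrically rational surfaces over $k$ with rational points $o$ and $o'$. We put
$$N=\Pic(\bar S),\qquad N'=\Pic(\bar S').$$
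These $\Gamma$-lattices are self-dual under the intersection form. A \emph{permutation lattice} is a $\Gamma$-lattice with a finite basis permuted by $\Gamma$, that is, a lattice $\CH^0(\bar Z)$ with $Z$ finite \'etale over $k$. Permutation lattices are also self-dual.

We use covariant Chow motives with integer coefficients. Thus
\begin{gather*}
\Hom(M(S),M(S'))=\CH_2(S\times S'),\qquad \Hom(M(Z)(1),M(Z')(1))=\CH_0(Z\times Z'),\\
\Hom(M(Z)(1),M(S))=\Hom(M(S),M(Z)(1))=\Pic(Z\times S).
\end{gather*}
The contravariant functor $M\mapsto\CH^1(\bar M)$ sends $M(S)$ to $N$ and $M(Z)(1)$ to $\CH^0(\bar Z)$. In particular, a correspondence $f\in\CH_2(S\times S')$ induces a $\Gamma$-homomorphism $f^*\colon N'\to N$.

\begin{definition}
A homomorphism of $\Gamma$-lattices is \emph{negligible} if it factors through a permutation lattice. A $\Gamma$-homomorphism $\varphi\colon N'\to N$ is \emph{algebraic} if $\varphi=f^*$ for some $f\in\CH_2(S\times S')$. It is a \emph{similarity} if it is the component $N'\to N$ of a $\Gamma$-isomorphism $N'\oplus P'\to N\oplus P$, where $P$ and $P'$ are permutation lattices.
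\end{definition}

The negligible homomorphisms form a group under addition, and so do the algebraic ones.

\begin{lemma}\label{lem:blocks}
The functor $M\mapsto \CH^1(\bar M)$ maps each of the groups
$$\Hom(M(Z)(1),M(S)),\qquad \Hom(M(S),M(Z)(1)),\qquad \Hom(M(Z)(1),M(Z')(1))$$
bijectively onto the corresponding group of $\Gamma$-homomorphisms. In particular, every negligible homomorphism $N'\to N$ is algebraic.
\end{lemma}

\begin{proof}
We may assume that $Z=\Spec k_1$ for a field $k_1$, with absolute Galois group $\Gamma_1\subset\Gamma$. Since $S$ has a $k_1$-point,
$$\Pic(S_{k_1})=N^{\Gamma_1}=\Hom_\Gamma(\Z[\Gamma/\Gamma_1],N).$$
This and self-duality settle the first two cases. The third follows in the same way from $\CH^0(Z'_{k_1})=\CH^0(\bar Z')^{\Gamma_1}$. A negligible homomorphism is therefore induced by a composition $M(S)\to M(Z)(1)\to M(S')$.
\end{proof}

We use Rost nilpotence for geometrically rational surfaces, proved by Gille \cite{Gil10}: every element in the kernel of $\End(M(S))\to\End(M(\bar S))$ is nilpotent.

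\begin{lemma}\label{lem:criterion}
The surfaces $S$ and $S'$ are motivically equivalent if and only if there is an algebraic similarity $N'\to N$. If there is an algebraic isomorphism $N'\to N$, then $M(S)\cong M(S')$.
\end{lemma}

\begin{proof}
An isomorphism \eqref{eq:equiv} gives an algebraic similarity by applying $\CH^1$ over $\bar k$.

Conversely, let $f^*$ be the component $N'\to N$ of an isomorphism $\iota\colon N'\oplus P'\to N\oplus P$, with $P=\CH^0(\bar Z)$ and $P'=\CH^0(\bar Z')$. The cycles $S\times o'$ and $o\times S'$ act by zero on divisor classes. After adding multiples of them to $f$, we may assume that $f$ has degree $1$ over both factors. By Lemma~\ref{lem:blocks}, $f$ extends to a morphism
$$\mathbf f\colon M:=M(S)\oplus M(Z)(1)\longrightarrow M':=M(S')\oplus M(Z')(1)$$
which induces $\iota$. Over $\bar k$, both motives are sums of Tate motives and $\mathbf f$ is bijective on Chow groups. So $\mathbf f$ is an isomorphism over $\bar k$, and the same holds for its transpose $\mathbf f^t\colon M'\to M$.

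Put $\theta=\mathbf f^t\mathbf f$. The characteristic polynomial of $\theta$ on $\CH^*(\bar M)$ has constant term $\pm1$. By Cayley--Hamilton, there is $\theta'\in\Z[\theta]$ such that $1-\theta\theta'$ vanishes over $\bar k$. By Lemma~\ref{lem:blocks}, all components of $1-\theta\theta'$ are zero except possibly the one in $\End(M(S))$, and this one is nilpotent by Gille's theorem. Hence $\mathbf f^t\mathbf f$ is invertible. Likewise $\mathbf f\mathbf f^t$ is invertible, so $\mathbf f$ is an isomorphism. The last assertion is the case $P=P'=0$.
\end{proof}

\subsection{Torsors under tori}
Let $T$ be a $k$-torus with character lattice $\hat T$. If $X$ is a smooth geometrically integral variety with $\bar k[X]^*=\bar k^*$, there is an exact sequence
\begin{equation}\label{eq:type}
0\to H^1(k,T)\to H^1(X,T)\to\Hom_\Gamma(\hat T,\Pic(\bar X)),
\end{equation}
and the last map is surjective if $X(k)\neq\emptyset$ \cite[\S\S 1.5, 2.2]{CTS87}. The image of a torsor under this map is its \emph{type}. A torsor over $S$ is \emph{universal} if $\hat T=N$ and its type is the identity. If $\hat T$ is a permutation lattice, then $T$ is called \emph{quasi-trivial}. Such a torus is rational, and $H^1(F,T)=0$ for every field $F\supset k$.

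Let $\cU$ be a $T$-torsor over $S$ and let $F\supset k$ be a field. The \emph{value} of $\cU$ on a zero-cycle $z=\sum n_ix_i$ of $S_F$ is
$$\cU(z)=\sum n_i\operatorname{Cor}_{F(x_i)/F}(\cU|_{x_i})\in H^1(F,T).$$
It depends only on the class of $z$ in $\CH_0(S_F)$ \cite[Proposition 12]{CTS77}.

\begin{lemma}\label{lem:evaluation}
Let $f\in\CH_2(S\times S')$. Let $\cU\to S$ and $\cU'\to S'$ be $T$-torsors of types $\lambda$ and $\lambda'$ such that $\lambda-f^*\lambda'$ is negligible. Then $\cU'(f_*z)=\cU(z)$ for every field $F\supset k$ and every $z\in\CH_0(S_F)$ of degree zero.
\end{lemma}

\begin{proof}
After base change we may assume that $F=k$. Since $z$ has degree zero, \eqref{eq:type} shows that $\cU(z)$ depends only on $\lambda$. We denote it by $\langle\lambda,z\rangle$. This symbol is additive in $\lambda$ and compatible with homomorphisms of tori. It vanishes if $\lambda$ is negligible, because it then comes from $H^1$ of a quasi-trivial torus. So we have to prove that
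\begin{equation}\label{eq:adjoint}
\langle\lambda',f_*z\rangle=\langle f^*\lambda',z\rangle .
\end{equation}
By linearity and resolution of singularities, we may assume that $f=(p,q)_*[W]$, where $W$ is a smooth connected projective surface with morphisms $p\colon W\to S$ and $q\colon W\to S'$. Then $f_*=q_*p^*$ and $f^*=p_*q^*$. Recall that $z$ can be represented by a cycle supported in any given dense open subset of $S$.

Suppose that $p$ is not dominant. Moving $z$ away from $p(W)$, we get $f_*z=0$. The map $p_*\colon\Pic(\bar W)\to N$ factors through the free abelian group on the one-dimensional components of $p(\bar W)$. Hence $f^*$ is negligible, and both sides of \eqref{eq:adjoint} vanish.

Suppose that $p$ is dominant. Then $p$ is finite and flat over an open subset $U\subset S$ with finite complement, and we have $\bar k[U]^*=\bar k^*$ and $\Pic(\bar U)=N$. The norm of $q^*\cU'$ along $p$ is a $T$-torsor over $U$. Its type is $p_*q^*\lambda'$, because the norm of line bundles corresponds to the push-forward of divisors. By \eqref{eq:type}, applied to $U$ and to $S$, it extends to a torsor $\mathcal V$ over $S$ of the same type. Move $z$ into the open set over which $p$ is \'etale. As the norm commutes with base change,
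$$\langle f^*\lambda',z\rangle=\mathcal V(z)=(q^*\cU')(p^*z)=\cU'(q_*p^*z).$$
This is \eqref{eq:adjoint}.
\end{proof}

\subsection{Special case: degree at least four}
The hypothesis on the degree enters only through the next lemma. It rests on the following two theorems, valid over any field $F$ of characteristic zero.
\begin{itemize}
\item (Colliot-Th\'el\`ene--Coray \cite[Th\'eor\`eme B]{CTC79}) On a smooth conic bundle surface over $\P^1_F$ with five degenerate geometric fibres, every zero-cycle of degree at least $2$ is rationally equivalent to an effective one.
\item (Tschinkel--Zhang \cite[Theorem 1.1]{TZ26}) A universal torsor over a quartic del Pezzo surface is $F$-rational if it has an $F$-point.
\end{itemize}

\begin{lemma}\label{lem:degree4}
Let $X$ be a del Pezzo surface of degree at least $4$ over $F$ with $X(F)\ne\emptyset$.
\begin{enumerate}
\item Every zero-cycle of degree one on $X$ is rationally equivalent to an $F$-point.
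\item Every universal torsor $\cT\to X$ with $\cT(F)\neq\emptyset$ is stably rational over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the degree is at least $5$, then $X$ is rational and $\Pic(\bar X)$ is stably permutation \cite{Man86}. So $\CH_0(X)=\Z$, which gives (1). The torus $T$ dual to $\Pic(\bar X)$ satisfies $T\times R\cong R'$ with $R$ and $R'$ quasi-trivial. Hence $T$ is stably rational and $\cT$ is birational to $X\times T$, which gives (2).

In degree $4$, assertion (2) is the theorem of Tschinkel and Zhang. Assertion (1) is contained in \cite{CTC79}, and we recall the argument. The surface $X$ is unirational \cite{Man86}, so it has an $F$-point outside its lines. The blow-up $\tilde X$ of this point is a smooth cubic surface containing a line, hence a conic bundle with five degenerate geometric fibres. It suffices to prove (1) for $\tilde X$.

Let $h\in\CH_0(\tilde X)$ be the class of the intersection with a line in $\P^3$. We claim that every effective cycle $e$ of degree $2$ is equivalent to $h-y$ for some $y\in\tilde X(F)$. If $e=2x$, intersect $\tilde X$ with a tangent line at $x$ which does not lie on $\tilde X$. Otherwise $e$ spans a line. If this line does not lie on $\tilde X$, we take the residual point, and if it does, then $e$ is equivalent to twice an $F$-point. This proves the claim.

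Now let $z$ have degree one and let $x\in\tilde X(F)$. The class $z+x$ is effective, so $z+x=h-y$ with $y\in\tilde X(F)$. Also $x+y=h-y'$ with $y'\in\tilde X(F)$. Thus $z=y'$ in $\CH_0(\tilde X)$.
\end{proof}

\subsection{A family of cubic surfaces}\label{ss:family}
For $c\in\C\setminus\{0,1\}$, put
$$\Phi_c=cx^3+y^3+z^3-3xyz,\qquad V_c=\{xw^2+\Phi_c=0\}\subset\P^3_\C,\qquad E_c=V_c\cap\{w=0\}.$$
The curve $E_c$ and the surface $V_c$ are smooth by the Jacobian criterion. Let $\zeta=e^{2\pi i/6}$ and $\omega=\zeta^2$. The surface $V_c$ has the commuting automorphisms
$$\sigma(x:y:z:w)=(x:y:z:-w),\qquad \rho(x:y:z:w)=(x:\omega y:\omega^2z:w).$$
Put $g=\sigma\rho$ and $G=\langle g\rangle\cong\Z/6$, so that $\sigma=g^3$ and $\rho=g^4$. The fixed locus of $\sigma$ is the disjoint union of $E_c$ and the point $o=(0:0:0:1)$. The fixed locus of $\rho$ consists of the three points $y=z=x(w^2+cx^2)=0$. In particular, $\rho$ has no fixed point on $E_c$, and $o$ is the only fixed point of $g$.

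Let $K=\C(t)$ and $\tau^6=t$. We identify $G$ with $\Gal(K(\tau)/K)$ by $g(\tau)=\zeta\tau$. Define
\begin{equation}\label{eq:Sc}
S_c=\{cx^3+t(xw^2+y^3-3xyz)+t^2z^3=0\}\subset\P^3_K .
\end{equation}
The map $(x:y:z:w)\mapsto(x:\tau^2y:\tau^4z:\tau^3w)$ identifies $S_c$ with $V_c$ over $K(\tau)$, and exhibits $S_c$ as the twist of $V_c$ by $K(\tau)/K$. Thus $o\in S_c(K)$, and $\Pic(\bar S_c)$ is the $G$-lattice $N_c:=\Pic(V_c)$. Every $G$-invariant cycle on $V_c\times V_{c'}$ descends to a cycle on $S_c\times S_{c'}$.

For a lattice $\Lambda$ with an action of $\sigma$, we write
$$H(\Lambda)=H^1(\langle\sigma\rangle,\Lambda)=\ker(1+\sigma)/(1-\sigma)\Lambda .$$
This group is killed by $2$. The value of $H(N_c)$ found below is a special case of a theorem of Bogomolov and Prokhorov \cite{BP13}.

\begin{lemma}\label{lem:lattice}
Up to isomorphism, the $G$-lattice $N_c$ does not depend on $c$, and $N_c^G$ has rank one. Moreover:
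\begin{enumerate}
\item $H(N_c)\cong(\Z/2)^2$, and $\rho$ acts trivially on it;
\item every automorphism of $H(N_c)$ is induced by a $G$-automorphism of $N_c$;
\item a $G$-endomorphism $\psi$ of $N_c$ with $H(\psi)=0$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed loci of $g$, $g^2$, $g^3$ have Euler characteristics $1$, $3$, $1$. By the Lefschetz formula, their traces on $N_c$ are $-1$, $1$, $-1$. These traces determine the characteristic polynomial of $g$, and show that $N_c^G$ has rank one.

Let $\ell,e_1,\dots,e_6$ be a standard basis of $N_c$, and consider the roots
$$a=\ell-e_1-e_3-e_5,\qquad b=\ell-e_2-e_4-e_6,\qquad r=a+b.$$
For a root $\delta$, let $s_\delta(v)=v+(v\cdot\delta)\delta$ be the associated reflection. Let $\pi$ be the cyclic permutation $e_i\mapsto e_{i+1}$, with indices modulo $6$. The element $s_r\pi\in W(E_6)$ has order $6$, and its first three powers have traces $-1$, $1$, $-1$. Conjugacy classes in $W(E_6)$ are determined by their characteristic polynomials \cite{Car72}. So we may choose the basis such that $g=s_r\pi$. This proves the first assertion. Note that $g(a)=-a$ and $g(b)=-b$.

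(1) We have $\sigma(v)=\pi^3(v)+(v\cdot r)r$. Let $v\in\ker(1+\sigma)$. After subtracting a multiple of $a$, we may assume that the coefficient of $\ell$ in $v$ is zero. Then $v\cdot r=0$ and $\pi^3(v)=-v$, so $v$ is a combination of the vectors $e_i-e_{i+3}$. Since $(1-\sigma)e_i=e_i-e_{i+3}-r$, the group $H(N_c)$ is generated by $a$ and $b$. The intersection form modulo $2$ descends to $H(N_c)$, because $v\cdot(1-\sigma)u=2\,v\cdot u$ for $v\in\ker(1+\sigma)$. As $a\cdot b=1$ and $a^2=b^2=-2$, the classes of $a$ and $b$ are independent. Both are fixed by $\rho=g^4$.

(2) The reflections $s_a$ and $s_b$ commute with $g$. They induce two distinct involutions of $H(N_c)$, and these generate $\mathrm{GL}_2(\Z/2)$.

(3) Let $G_1\subset G$ be a subgroup. If $\psi$ factors $G_1$-equivariantly through a permutation $G_1$-lattice $P$, then its transfer $[G:G_1]\psi$ factors through the permutation $G$-lattice induced from $P$. Since $\rho=\pi^4$ permutes the basis of $N_c$, it follows that $2\psi$ is negligible.

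As a $\langle\sigma\rangle$-lattice, $N_c$ is the sum of a permutation lattice and of copies of the sign lattice $\Z^-$. The condition $H(\psi)=0$ says that all components $\Z^-\to\Z^-$ of $\psi$ are even. Multiplication by $2$ on $\Z^-$ factors through $\Z[\langle\sigma\rangle]$, and every other component of $\psi$ has a permutation lattice as its source or target. Hence $3\psi$ is negligible, and so is $\psi=3\psi-2\psi$.
\end{proof}

The first substitution in the next proof is the one applied in \cite[\S 2.3]{YYZ25} to cubics of dimension at least three.

\begin{lemma}\label{lem:quotient}
There is a $\sigma$-equivariant dominant rational map $V_c\dashrightarrow V_{1-c}$ of degree $3$, and $E_{1-c}\cong E_c/\langle\rho\rangle$.
\end{lemma}

\begin{proof}
We work on the open set where $x=1$ and $yz\neq0$. The $\rho$-invariant Laurent monomials in $y,z$ are generated by $u=y^2/z$ and $v=z^2/y$. We have $y^3=u^2v$, $z^3=uv^2$ and $yz=uv$. So the quotient of this open subset of $V_c$ by $\rho$ is given by
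$$w^2+c=uv(3-u-v),\qquad uv\neq 0.$$
Put $u=1+y'+z'$, $v=1+\omega y'+\omega^2z'$ and $w'=iw$. Then $3-u-v=1+\omega^2y'+\omega z'$, and the right-hand side equals $1+y'^3+z'^3-3y'z'$. The equation becomes $w'^2+\Phi_{1-c}(1,y',z')=0$. This gives the required map. Setting $w=0$ shows that $E_c/\langle\rho\rangle$ is birational, hence isomorphic, to $E_{1-c}$.
\end{proof}

\section{Proofs of the main theorems}

We first compare stable birational equivalence with motivic equivalence in both directions (Theorems~\ref{thm:necessary} and~\ref{thm:sufficient}). For the surfaces \eqref{eq:Sc}, we then give a sufficient condition for their motives to be isomorphic (Theorem~\ref{thm:motives}) and a necessary condition for them to be stably birational (Theorem~\ref{thm:obstruction}). A chain of isogenies of degree $3$ satisfies the former and violates the latter.

\begin{theorem}\label{thm:necessary}
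Let $S$ and $S'$ be smooth projective geometrically rational surfaces with $k$-points. If they are stably birational, then they are motivically equivalent.
\end{theorem}

\begin{proof}
Choose a smooth projective variety $W$ with birational morphisms $\beta\colon W\to S\times\P^n$ and $\beta'\colon W\to S'\times\P^n$. Let $p\colon W\to S$ and $q\colon W\to S'$ be the induced morphisms. Then
$$\Pic(\bar W)=p^*N\oplus P=q^*N'\oplus P'.$$
Here $P$ is the permutation lattice spanned by the exceptional prime divisors of $\beta$ over $\bar k$ and by the pull-back $h$ of the hyperplane class of $\P^n$, and $P'$ is defined in the same way from $\beta'$. Let $\varphi\colon N'\to N$ be the resulting similarity. It sends $D'$ to the $N$-component of $\beta_*q^*D'\in\Pic(\bar S\times\P^n)$.

Put $f=(p,q)_*(h^n)\in\CH_2(S\times S')$. By the projection formula,
$$f^*D'=p_*(h^n\cdot q^*D')=\varphi(D').$$
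So $\varphi$ is algebraic, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{theorem}\label{thm:sufficient}
Let $S$ and $S'$ be del Pezzo surfaces of degree at least $4$ with $k$-points. If they are motivically equivalent, then they are stably birational.
\end{theorem}

\begin{proof}
Fix an isomorphism \eqref{eq:equiv}, and let $f\in\CH_2(S\times S')$ be its component $M(S)\to M(S')$. The summands $M(Z)(1)$ and $M(Z')(1)$ do not contribute to $\CH_0$. Hence
$$f_*\colon\CH_0(S_F)\longrightarrow\CH_0(S'_F)$$
is bijective for every field $F\supset k$. It multiplies degrees by a fixed integer, which must be $\pm1$. Changing the sign of \eqref{eq:equiv} if necessary, we may assume that $f_*$ preserves degrees. Let $\iota\colon N'\oplus P'\to N\oplus P$ be the isomorphism of lattices induced by \eqref{eq:equiv}.

Let $T$ be the torus with $\hat T=N'\oplus P'$, and put
$$\lambda=\pr_N\circ\,\iota\colon\hat T\to N,\qquad \lambda'=\pr_{N'}\colon\hat T\to N'.$$
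The homomorphism $\lambda-f^*\lambda'$ vanishes on $N'$, so it factors through $P'$. Choose $T$-torsors $\cU\to S$ and $\cU'\to S'$ of types $\lambda$ and $\lambda'$. The cycles $o$ and $f_*o$ have degree one, so after twisting by classes in $H^1(k,T)$ we may assume that $\cU(o)=\cU'(f_*o)=0$. Lemma~\ref{lem:evaluation} now gives
\begin{equation}\label{eq:match}
\cU'(f_*z)=\cU(z)\qquad\text{for all } F\supset k\text{ and all }z\in\CH_0(S_F).
\end{equation}

Let $Y$ be the $T$-torsor over $S\times S'$ with class $\pr_1^*[\cU]-\pr_2^*[\cU']$. It is a geometrically integral $k$-variety. By \eqref{eq:match}, a point $(x,x')\in S(F)\times S'(F)$ lifts to $Y(F)$ whenever $f_*x=x'$ in $\CH_0(S'_F)$.

Take $F=k(S)$, and let $\eta\in S(F)$ be the generic point. By Lemma~\ref{lem:degree4}(1), the class $f_*\eta$ is represented by an $F$-point of $S'$. So the generic fibre $Y_\eta$ of $Y\to S$ has an $F$-point. This fibre is a $T$-torsor over $S'_F$ of type $-\lambda'$. Write $T=T'\times R'$ according to the decomposition $\hat T=N'\oplus P'$. The $R'$-component of $Y_\eta$ has type zero, and so it is trivial by \eqref{eq:type}. The $T'$-component has type $-\mathrm{id}$, and so it becomes a universal torsor $\cT'$ when the action of $T'$ is inverted. Thus $Y_\eta\cong\cT'\times R'_F$ with $\cT'(F)\neq\emptyset$. By Lemma~\ref{lem:degree4}(2), $Y_\eta$ is stably rational over $F$. Therefore $Y$ is stably birational to $S$.

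Now take $F=k(S')$, with generic point $\eta'\in S'(F)$. The class $f_*^{-1}(\eta')$ is represented by an $F$-point of $S$, so the generic fibre of $Y\to S'$ has an $F$-point. This fibre is a $T$-torsor over $S_F$ of type $\lambda$. Under the identification $\iota\colon\hat T\cong N\oplus P$, the map $\lambda$ is the projection onto $N$. The same argument as before shows that $Y$ is stably birational to $S'$.
\end{proof}

We now return to the notation of Subsection~\ref{ss:family}.

\begin{theorem}\label{thm:motives}
Suppose that there is a $\sigma$-equivariant dominant rational map $V_c\dashrightarrow V_{c'}$ of odd degree. Then $M(S_c)\cong M(S_{c'})$ over $K$.
\end{theorem}

\begin{proof}
Let $\gamma\subset V_c\times V_{c'}$ be the closure of the graph. Let $W$ be its minimal resolution, with its action of $\sigma$ and its projections $p\colon W\to V_c$ and $q\colon W\to V_{c'}$. As $p$ is birational, $\Pic(W)$ is the sum of $p^*N_c$ and a permutation $\langle\sigma\rangle$-lattice. So $H(p_*)$ is bijective. As $q_*q^*$ is multiplication by an odd integer, $H(q^*)$ is injective. By Lemma~\ref{lem:lattice}(1), the map $\gamma^*=p_*q^*$ therefore induces an isomorphism $H(N_{c'})\to H(N_c)$.

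The cycle
$$f=\gamma+(\rho\times\rho)(\gamma)+(\rho^2\times\rho^2)(\gamma)$$
is $G$-invariant, so it descends to $S_c\times S_{c'}$. Since $\rho$ acts trivially on $H(N_c)$ and $H(N_{c'})$, we have $H(f^*)=3H(\gamma^*)$, which is an isomorphism. By Lemma~\ref{lem:lattice}(2), there is a $G$-isomorphism $\varphi\colon N_{c'}\to N_c$ with $H(\varphi)=H(f^*)$. The difference $\varphi-f^*$ is negligible by Lemma~\ref{lem:lattice}(3), hence algebraic by Lemma~\ref{lem:blocks}. So $\varphi$ is an algebraic isomorphism, and we conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\begin{theorem}\label{thm:obstruction}
If $S_c$ and $S_{c'}$ are stably birational over $K$, then there is a morphism $E_c\to E_{c'}$ which commutes with $\rho$.
\end{theorem}

\begin{proof}
Put $F=\C(E_c)$ and $L=F((\tau))$. Let $G$ act continuously on $L$ by $g(\tau)=\zeta\tau$ and by $g(u)=u\circ g$ for $u\in F$. With $s=\tau^2$, we have fields
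$$K\subset L_0:=L^G\subset L_1:=L^{\langle\sigma\rangle}=F((s)).$$
For every parameter $d$, the set $S_d(L_0)$ consists of those $Q\in V_d(L)$ for which applying $g$ to the coordinates of $Q$ gives the same point as applying the automorphism $g$ of $V_d$.

Consider the following property of a smooth projective $K$-variety $X$:
\begin{equation}\label{eq:B}
\text{every class in }\Br(X_{L_1})\text{ takes the same value at all points of }X(L_0).
\end{equation}
If $W\to X\times\P^n$ is a birational morphism of smooth projective varieties, then $\Br(X_{L_1})\to\Br(W_{L_1})$ is bijective and $W(L_0)\to X(L_0)$ is surjective. Hence \eqref{eq:B} is a stable birational invariant. We show that it fails for $S_c$, and that it holds for $S_{c'}$ if no morphism as in the statement exists.

\smallskip
\emph{Step 1. The surface $S_c$ does not satisfy \eqref{eq:B}.}
Over $K_1=\C(s)$, the surface $S_c$ is isomorphic to $\{sxw^2+\Phi_c=0\}$, where the identification with $V_c$ is now $(x:y:z:w)\mapsto(x:y:z:\tau w)$. The line $x=0$ meets the plane cubic $E_c$ transversally, and one of the intersection points is $p_0=(0:1:-1)$. Projection from $p_0$ has four ramification points on $E_c$. So we can choose two of them, $p_1$ and $p_2$, different from $p_0$. Let $l_j(x,y,z)$ be a linear form cutting out $p_0+2p_j$ on $E_c$, and put
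$$\alpha=(s,\,l_1/l_2)\in\Br(K_1(S_c)).$$

Modulo $l_j$ we have $\Phi_c=xm_j^2$, where $m_j$ is a linear form vanishing at $p_j$. Hence the plane $l_j=0$ meets the surface in the line $x=y+z=0$ and the curve $D_j=\{l_j=sw^2+m_j^2=0\}$. The divisor of $l_1/l_2$ is thus $D_1-D_2$, and $s$ is a square in $K_1(D_j)$. So $\alpha$ has no residues, and it lies in the Brauer group of $(S_c)_{K_1}$.

We have $\alpha(o)=0$, since $\Br(K_1)=0$. The generic point of $E_c$ is a point $\xi\in V_c(F)$, and it belongs to $S_c(L_0)$ by the definition of the action of $G$ on $F$. The function $l_1/l_2$ on $E_c$ has divisor $2(p_1-p_2)$, so it is not a square in $F$. It is the residue of $\alpha(\xi)\in\Br(F((s)))$. Therefore $\alpha(\xi)\neq\alpha(o)$.

\smallskip
\emph{Step 2. If no morphism $E_c\to E_{c'}$ commutes with $\rho$, then $S_{c'}$ satisfies \eqref{eq:B}.}
Let $Q\in S_{c'}(L_0)\subset V_{c'}(L)$. Its reduction modulo $\tau$ is an $F$-point of $V_{c'}$, and it defines a $G$-equivariant morphism $E_c\to V_{c'}$. Since $\sigma$ acts trivially on $E_c$, the image lies in $E_{c'}\sqcup\{o\}$. By assumption, the image is $o$.

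Thus $Q=(x:y:z:1)$ with $x,y,z\in\tau F[[\tau]]$. Equivariance under $\sigma$ says that these series are odd in $\tau$. Write $(x,y,z)=\tau\cdot(x_1,y_1,z_1)$ with $x_1,y_1,z_1\in F[[s]]$. Then $(x_1,y_1,z_1)$ is a section of
$$\mathcal X=\{x_1+s\,\Phi_{c'}(x_1,y_1,z_1)=0\}\subset\A^3_{F[[s]]}.$$
The scheme $\mathcal X$ is smooth over $F[[s]]$. Its generic fibre is the open subset $w\neq0$ of $(S_{c'})_{L_1}$, and its special fibre is $\A^2_F$.

Let $\alpha'$ be a Brauer class on $(S_{c'})_{L_1}$. Its residue along the special fibre of $\mathcal X$ lies in $H^1(\A^2_F,\Q/\Z)=H^1(F,\Q/\Z)$. After subtracting a class from $\Br(L_1)$, we may assume that this residue is zero. By purity, $\alpha'$ then extends to $\mathcal X$. Its value on a section lies in $\Br(F[[s]])=\Br(F)$ and can be computed on the special fibre. As $\Br(\A^2_F)=\Br(F)$, this value does not depend on the section. This proves \eqref{eq:B} for $S_{c'}$.
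\end{proof}

The theorems of the introduction follow from these four statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorems~\ref{thm:necessary} and~\ref{thm:sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Let $A_0$ be a complex elliptic curve without complex multiplication. Choose cyclic subgroups $C_0\subset C_1\subset\cdots$ of $A_0$ with $|C_n|=3^n$. Put $A_n=A_0/C_n$, and let $\epsilon_n\in A_n$ be a generator of $C_{n+1}/C_n$.

Embed $A_n$ as a plane cubic. Translation by $\epsilon_n$ extends to a projective transformation of order $3$. It has no fixed point on the cubic, so it fixes no line pointwise. In suitable coordinates it is therefore $(x:y:z)\mapsto(x:\omega y:\omega^2z)$. The cubic avoids the three coordinate points, so its equation is a combination of $x^3,y^3,z^3,xyz$ in which the first three coefficients are nonzero. The fourth is also nonzero, since $A_n$ has no complex multiplication. After rescaling the coordinates, we get $c_n\in\C\setminus\{0,1\}$ and an isomorphism $A_n\cong E_{c_n}$ under which translation by $\epsilon_n$ becomes $\rho$. Each surface $S_{c_n}$ has the rational point $o$, and has Picard rank one by Lemma~\ref{lem:lattice}.

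By Lemma~\ref{lem:quotient}, we have $E_{1-c_n}\cong A_{n+1}\cong E_{c_{n+1}}$. Two involutions of smooth rational complex surfaces which fix isomorphic elliptic curves pointwise are birationally conjugate, by the classification of Bayle and Beauville \cite{BB00}. So $V_{1-c_n}$ is $\sigma$-equivariantly birational to $V_{c_{n+1}}$. Together with Lemma~\ref{lem:quotient}, this gives a $\sigma$-equivariant rational map $V_{c_n}\dashrightarrow V_{c_{n+1}}$ of degree $3$. By Theorem~\ref{thm:motives}, all the motives $M(S_{c_n})$ are isomorphic.

Let $n<m$. The group $\Hom(A_n,A_m)$ is infinite cyclic. The quotient map generates it, because its kernel is cyclic. Every morphism of curves $A_n\to A_m$ is a homomorphism followed by a translation, and is thus invariant under translation by $\epsilon_n$. If it commuted with $\rho$, its image would consist of fixed points of $\rho$ on $E_{c_m}$, and there are none. By Theorem~\ref{thm:obstruction}, the surfaces $S_{c_n}$ and $S_{c_m}$ are not stably birational.
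\end{proof}

The statement of the following consequence of Theorem~\ref{thm:main} does not involve motives.

\begin{corollary}\label{cor:odd}
Let $S$ and $S'$ be as in Theorem~\ref{thm:main}, and let $k_0/k$ be the splitting field of $N\oplus N'$. Let $k_1/k$ be a finite extension of odd degree which is linearly disjoint from $k_0$. If $S$ and $S'$ are stably birational over $k_1$, then they are stably birational over $k$.
\end{corollary}

\begin{proof}
Over $k_1$, there is an isomorphism $\iota\colon N'\oplus P'\to N\oplus P$ whose component $\varphi\colon N'\to N$ is induced by a cycle $f$. Taking invariants under $\Gal(\bar k/k_0k_1)$ leaves $N$, $N'$ and $\varphi$ unchanged. It replaces $P$ and $P'$ by permutation lattices for the group $\Gal(k_0k_1/k_1)=\Gal(k_0/k)$. So $\varphi$ is a similarity over $k$. The push-forward of $f$ to $S\times S'$ induces $[k_1:k]\varphi$.

We claim that $4\cdot\mathrm{id}_N$ is negligible. In degree at least $5$, this holds because $N$ is stably permutation. In degree $4$, it follows from the identity
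$$4v=2(v\cdot K_S)K_S-\sum_D(v\cdot D)D\qquad(v\in N),$$
where $D$ runs over the sixteen lines. To verify the identity it is enough to take for $v$ the class of one line, since the lines generate $N$ and are permuted transitively by the Weyl group.

Thus both $4\varphi$ and $[k_1:k]\varphi$ are algebraic over $k$, and so is $\varphi$. Now apply Lemma~\ref{lem:criterion} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The surfaces $S_{c_n}$ become pairwise stably birational over the cubic extension $K_1=\C(t^{1/3})$. Indeed, each of them contains a line over $K_1$, and contracting these lines gives motivically equivalent quartic del Pezzo surfaces, to which Theorem~\ref{thm:main} applies. They are not stably rational over $K_1$, because the class $\alpha$ in the proof of Theorem~\ref{thm:obstruction} is not constant.
\end{remark}

\end{document}
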